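# Mean field games with a major player at arbitrary volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves global wellposedness for closed-loop mean field games with a major player whose noise may be arbitrarily small. Earlier results on long horizons require this noise to be large. We show that it only has to compensate one quantity, the *defect*, which measures how far the cost of the major player is from a negative multiple of the potential of the crowd. For displacement monotone minor players, an explicit inequality between defect and volatility gives a global Lipschitz solution of the master system and a unique Nash equilibrium. The inequality is optimal up to a factor 8, and it is uniform in the horizon when the minor players mean-revert. When the defect vanishes, it holds for every positive volatility and every horizon. No convexity or monotonicity in the state of the major player is assumed. In a second part, we treat Lasry–Lions monotone crowds by writing the game as a monotone variational inequality for two Girsanov densities. For zero defect, we deduce that all closed-loop approximate equilibria of the finite games converge, with a rate.

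## 1. Introduction

### 1.1. General introduction

The global theory of mean field games rests on monotonicity, either in the flat sense of Lasry and Lions [17, 6] or in the displacement sense [10]. These conditions are structural. They do not ask that the horizon be short, the coupling weak or the common noise strong.

Games with a major player, introduced by Huang [13], have so far lacked such a condition. Their closed-loop equilibria are described by a system of master equations [18, 4], whose short time theory is developed in [5, 20, 21]. For open-loop equilibria under weak coupling, see [14]. The obstruction on long intervals is that a change in the crowd changes the drift chosen by the major player, which in turn changes the expectations of the crowd. The resulting term has no sign.

Two works solve the nonlinear closed-loop problem on arbitrary horizons. Delarue and Mou [7] assume flat monotonicity. Meynard [20] assumes a displacement monotonicity that also involves the state of the major player. Both absorb the obstruction by taking the volatility of the major player above a threshold.

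We show that the obstruction is the sum of a term with the good sign and a remainder. The remainder vanishes when the major player works against the crowd, and the noise is needed only to control it. To our knowledge, this gives the first global theory for nonlinear, strongly coupled closed-loop games with no lower bound on the volatility.

Several ingredients come from earlier work.

- We use the weak formulation of [7] and a fixed point definition of Lipschitz solutions in the spirit of [3].
- Our Lyapunov functional modifies that of [20], which contains the squared variation of the major player's value. We add a multiple of the first variation of the crowd's cost inside this square, and this produces the cancellation.
- With zero defect, the game is a zero-sum game against a planner of the crowd. The duality of such games with risk-sensitive control is classical [15, 11]; see [1] for robust mean field games. With nonzero defect, our games are in general neither zero-sum nor potential.
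- Section 4 combines weighted monotonicity [22], the convexity of sets of Girsanov densities [2], which is a continuous time analogue of the sequence form [23], and monotone operator methods, used for mean field games in [8]. The change of measure for a deviating player is due to Lacker; see [16].

### 1.2. Setting of the study

Fix $T>0$, $\sigma^0>0$ and $\sigma,\gamma\ge0$. The states of the major player and of a minor player follow
$$dq_t=a_t\,dt+\sqrt{2\sigma^0}\,dW^0_t,\qquad dX_t=(\alpha_t-\gamma X_t)\,dt+\sqrt{2\sigma}\,dB_t .$$
Let $m_t$ and $\mu_t$ be the laws of $X_t$ and $(X_t,\alpha_t)$ given the path $q$. The costs are
$$J=\mathbb E\Big[\int_0^T\!\big(\tfrac12|\alpha_t|^2+F(t,X_t,q,m_t)\big)dt+G(X_T,q,m_T)\Big],$$
$$J^0=\mathbb E\Big[\int_0^T\!\big(\tfrac12|a_t|^2+\ell(t,q,\mu_t)\big)dt+\psi(q,m_T)\Big].$$
Strategies of minor players are functions of the observed path $q$, so the crowd reacts when the major player deviates.

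For Markovian coefficients, the values $\mathcal U(t,x,q,m)$ and $\varphi(t,q,m)$ formally solve
$$\begin{aligned}
-\partial_t\mathcal U+\tfrac12|U|^2+\gamma x\cdot U+\nabla_q\varphi\cdot\nabla_q\mathcal U-\sigma\Delta_x\mathcal U-\sigma^0\Delta_q\mathcal U-\mathcal L^U\mathcal U&=F,\\
-\partial_t\varphi+\tfrac12|\nabla_q\varphi|^2-\sigma^0\Delta_q\varphi-\mathcal L^U\varphi&=\ell(t,q,(\mathrm{id},-U)_\#m),
\end{aligned}\tag{1.1}$$
with terminal values $G,\psi$. Here $U=\nabla_x\mathcal U$ and
$$\mathcal L^U\Phi=\int\big[\sigma\operatorname{div}_yD_m\Phi-(U(t,y,q,m)+\gamma y)\cdot D_m\Phi\big]\,m(dy).$$
With $f=\nabla_xF$ and $g=\nabla_xG$, the characteristics are
$$\begin{aligned}
dX_t&=-(U_t+\gamma X_t)dt+\sqrt{2\sigma}\,dB_t, & dU_t&=(\gamma U_t-f_t)dt+dM_t,\\
dq_t&=-Z_t\,dt+\sqrt{2\sigma^0}\,dW^0_t, & d\varphi_t&=-(\tfrac12|Z_t|^2+\ell_t)dt+\sqrt{2\sigma^0}Z_t\cdot dW^0_t,
\end{aligned}\tag{1.2}$$
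where $M$ is a martingale, $U_T=g$ and $\varphi_T=\psi$.

We call the game *antagonistic* if $F,G$ are the flat derivatives in $m$ of functions $\mathcal F,\mathcal G$ and, for some $\lambda>0$,
$$\ell=-\lambda\Big(\mathcal F(t,q,m)+\tfrac12\int|\alpha|^2d\mu\Big),\qquad\psi=-\lambda\,\mathcal G(q,m).\tag{1.3}$$
Since $\mathcal F,\mathcal G$ are determined only up to functions of $(t,q)$, the major player may also bear any cost depending on its own state. The defect $\delta$ of a general game measures the failure of (1.3) at the level of derivatives in the crowd.

### 1.3. Main contributions

1. For displacement monotone crowds, (1.1) has a global Lipschitz solution and the equilibrium is unique as soon as
$$\delta^2<8\lambda\Big(\gamma+\frac1{4T}\Big)\sigma^0\tag{1.4}$$
(Theorem 3.2). This covers antagonistic games at every volatility, general games at large volatility, and an intermediate range in which antagonism replaces noise.
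2. For all $\lambda,\sigma^0,\gamma,T$, uniqueness can fail if the constant $8$ is replaced by any number larger than $64$ (Theorem 3.5).
3. An analogous inequality gives existence and uniqueness under flat monotonicity, with costs that are only measurable in the states (Theorem 4.2).
4. In antagonistic games with flat monotonicity, the controls in any closed-loop $\varepsilon$-Nash equilibrium with $N$ minor players are within $O(\varepsilon+N^{-1/2})$ of the mean field controls in mean square, at every volatility (Theorem 4.4).

We work with quadratic control costs throughout. Our results therefore do not contain those of [7, 20], which allow more general Hamiltonians.

### 1.4. Organization of the paper

Section 2 defines Lipschitz solutions and relates them to Nash equilibria. Section 3 proves global wellposedness and discusses its optimality. Section 4 treats flat monotonicity and the finite games.

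### 1.5. Notation

- We set $\theta=2\sigma^0$. The space $\Omega^0=C([0,T];\mathbb R^{d_0})$ has the supremum norm and canonical process $q$, and $\mathbb P^0$ is the law of $q_0+\sqrt\theta\,W$ for a Brownian motion $W$.
- Functions of $(t,q)$ are Borel and depend only on the path up to time $t$. They are *Markovian* if they depend only on $(t,q_t)$.
- The space $(\Omega^1,\mathbb P^1)$ carries $B$ and an independent atomless $\sigma$-field $\mathcal F^1_0$, which together generate its filtration. On $\Omega^0\times\Omega^1$ we use the completed product filtration $(\mathcal F_t)$ and $\mathbb P=\mathbb P^0\otimes\mathbb P^1$. A law on $\Omega^0$ is extended by taking its product with $\mathbb P^1$.
- The inner product $\langle X,Y\rangle$, the norm $\|X\|$ and the law $\mathcal L(X)$ refer to integration over $\Omega^1$ only. They are functions of $q$.
- Unless stated otherwise, spaces of measures carry the distance $\mathcal W_2$. Relative entropy is denoted by $H$.

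### 1.6. Preliminary results

The laws $\mathbb Q$ on $\Omega^0$ with $H(\mathbb Q|\mathbb P^0)<\infty$ are the laws of the controlled state under feedbacks $a_t(q)$ of finite energy, and $\theta H(\mathbb Q|\mathbb P^0)=\frac12\mathbb E^{\mathbb Q}\int_0^T|a_t|^2dt$ [9].

Let $\mathcal C(q)$ have at most linear growth. The unique minimizer of $\theta H(\mathbb Q|\mathbb P^0)+\mathbb E^{\mathbb Q}[\mathcal C]$ is the Gibbs measure, whose density is proportional to $e^{-\mathcal C/\theta}$. We write $\mathbb E^{\mathcal C}$ for its expectation.

**Lemma 1.1.** *Let $\mathcal C^s$ and $\Gamma^s$ be random variables, Lipschitz in a parameter $s$ with a deterministic constant, with $\mathcal C^s$ as above and $|\Gamma^s|\le R$. Set*
$$\varphi^s=-\theta\log\mathbb E[e^{-\mathcal C^s/\theta}|\mathcal F_t],\qquad U^s=\mathbb E^{\mathcal C^s}[\Gamma^s|\mathcal F_t].$$
*At any $s$ where $\mathcal C^s,\Gamma^s$ are a.s. differentiable,*
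$$\dot\varphi=\mathbb E^{\mathcal C}[\dot{\mathcal C}|\mathcal F_t],\qquad\dot U=\mathbb E^{\mathcal C}[\dot\Gamma|\mathcal F_t]-\theta^{-1}\mathrm{Cov}^{\mathcal C}(\Gamma,\dot{\mathcal C}|\mathcal F_t).\tag{1.5}$$
*In particular, for two pairs $(\mathcal C,\Gamma)$ and $(\mathcal C',\Gamma')$,*
$$|\varphi-\varphi'|\le\|\mathcal C-\mathcal C'\|_\infty,\qquad|U-U'|\le\|\Gamma-\Gamma'\|_\infty+R\theta^{-1}\|\mathcal C-\mathcal C'\|_\infty.\tag{1.6}$$

*Proof.* Differentiate under the expectations. The covariance is bounded by $R\,\mathbb E^{\mathcal C}[\dot{\mathcal C}^2|\mathcal F_t]^{1/2}$. Applying this to the linear interpolation gives (1.6). ∎

A map $h(x,m)$ is *$L^2$-monotone* if $\langle h(X,\mathcal L(X))-h(Y,\mathcal L(Y)),X-Y\rangle\ge0$ for all $X,Y\in L^2$. A continuous $L^2$-monotone map is monotone in $x$ for fixed $m$. To see this, let $X=Y\sim m$ off a set of probability $\epsilon$, let $(X,Y)=(x,y)$ on that set, divide by $\epsilon$ and let $\epsilon\to0$.

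## 2. Lipschitz solutions

### 2.1. Notion of solution

**Hypothesis 2.1.**

- The maps $f,g$ are bounded and Lipschitz in $(x,q,m)$, uniformly in $t$. They are $L^2$-monotone for each fixed $(t,q)$. We normalize $F=G=0$ at $x=0$ and set $R=\|g\|_\infty+\|f\|_\infty\int_0^Te^{-\gamma s}ds$.
- The map $\psi$ is Lipschitz. On measures carried by $\{|\alpha|\le R\}$, the map $\ell$ is Lipschitz in $(q,\mu)$ uniformly in $t$, and $\ell(\cdot,0,\delta_0)$ is bounded.

A *field* is a Borel map $V(t,x,q,m)$ bounded by $R$ and Lipschitz in $(x,q,m)$, uniformly in $t$. Given a field and a point $(t,x,\bar q,m)$, let $q$ agree with $\bar q$ up to time $t$ and have the increments of $\sqrt\theta W$ afterwards. For each such path, solve the McKean–Vlasov equation
$$dX_s=-\big(V(s,X_s,q,m_s)+\gamma X_s\big)ds+\sqrt{2\sigma}\,dB_s,\qquad m_s=\mathcal L(X_s),\quad m_t=m.\tag{2.1}$$
Let $X^x$ solve the same equation from $x$, with the same flow $(m_s)$. With $\mu_s=\mathcal L(X_s,-V(s,X_s,q,m_s))$, define
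$$\begin{aligned}
\mathcal C_t&=\psi(q,m_T)+\int_t^T\ell(s,q,\mu_s)\,ds,\\
\Gamma_t[X]&=e^{-\gamma(T-t)}g(X_T,q,m_T)+\int_t^Te^{-\gamma(s-t)}f(s,X_s,q,m_s)\,ds .
\end{aligned}\tag{2.2}$$

**Definition 2.2.** A pair $(U,\varphi)$ is a *Lipschitz solution* on $[t_0,T]$ if $U$ is a field and, taking $V=U$ above,
$$\varphi(t,\bar q,m)=-\theta\log\mathbb E\,e^{-\mathcal C_t/\theta},\qquad U(t,x,\bar q,m)=\mathbb E^{\mathcal C_t}\big[\Gamma_t[X^x]\big]\qquad(t_0\le t\le T).$$

By (1.6), $\varphi$ is then Lipschitz as well. By the Markov property, the processes $\varphi_s=\varphi(s,q,m_s)$ and $U_s=U(s,X_s,q,m_s)$ satisfy
$$\varphi_s=-\theta\log\mathbb E[e^{-\mathcal C_s/\theta}|\mathcal F_s],\qquad U_s=\mathbb E^{\mathcal C_s}\big[\Gamma_s[X]\,\big|\,\mathcal F_s\big],\tag{2.3}$$
and likewise along $X^x$. Two facts will be used repeatedly. In the second formula, $\mathbb E^{\mathcal C_s}$ can be replaced by $\mathbb E^{\mathcal C_t}$ for $t\le s$. By the tower property, (2.3) remains true when $(T,g,\psi)$ is replaced by $(r,U_r,\varphi_r)$ for $r\ge s$.

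**Remark 2.3.** This is the notion of [20] in the weak formulation. Indeed, write the martingale $\Lambda_s=\mathbb E[e^{-\mathcal C_t/\theta}|\mathcal F_s]$ as $d\Lambda=-\theta^{-1}\Lambda Z\cdot dq$. Girsanov's theorem and Itô's formula give (1.2) under the Gibbs measure. Since $\mathcal C_t$ is a Lipschitz function of the path, $Z$ is bounded by the Clark–Ocone formula.

**Lemma 2.4.** *Assume Hypothesis 2.1. Let $(U,\varphi)$ be a Lipschitz solution on $[r,T]$, possibly with $r=T$, whose values at time $r$ are $L_0$-Lipschitz. Then it extends to $[(r-\tau)^+,T]$, where $\tau>0$ depends only on $L_0$ and the data. There is at most one Lipschitz solution on a given interval, and it is Markovian if the coefficients are.*

*Proof.* For a field $V$ on $[r-\tau,r]$, let $\Psi V$ be the right side of the second formula in Definition 2.2, with horizon $r$ and terminal data $(U,\varphi)(r,\cdot)$. We have
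$$|U(r,\cdot)|\le\|g\|_\infty+\|f\|_\infty\int_0^{T-r}e^{-\gamma s}ds,$$
so $|\Psi V|\le R$.

Let $V$ be $L$-Lipschitz. Start (2.1) from two points at distance $\mathsf d$, with the same Brownian increments and optimally coupled initial laws. By Gronwall's lemma, the triples $(X^x_s,q,m_s)$ stay within $e^{C_L\tau}\mathsf d$ of each other for every realization. Hence (1.6) gives
$$\mathrm{Lip}(\Psi V)\le(1+R/\theta)(L_0+C_L\tau)e^{C_L\tau}.$$
For two such fields and the same starting point, both $\mathcal C$ and $\Gamma$ differ by at most $C_L\tau\|V-V'\|_\infty$.

Take any $L\ge(1+R/\theta)(L_0+1)$ and then $\tau$ small. Then $\Psi$ is a contraction of the $L$-Lipschitz fields for the supremum norm. Its fixed point extends the solution, by the tower property. Taking $L$ large and iterating backward gives uniqueness. Finally, $\Psi$ preserves Markovian fields when the coefficients are Markovian. ∎

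### 2.2. Nash equilibrium

Fix $X_0\in L^2(\mathcal F^1_0)$. A strategy of the crowd is a progressively measurable process $\alpha$ on $\Omega^0\times\Omega^1$ with $|\alpha|\le R$. We will see that this bound is never binding. The strategy determines $X$, $m$, $\mu$, and hence $\mathcal C_t$ and $\Gamma_t$ through (2.2), as functions of the path $q$. Every Lipschitz feedback bounded by $R$ defines such a strategy.

**Definition 2.5.** A pair $(\alpha,\mathbb Q)$ is a *Nash equilibrium* if $\mathbb Q$ minimizes $\theta H(\cdot|\mathbb P^0)+\mathbb E^{\cdot}[\mathcal C_0]$, and $\alpha$ minimizes $J$ under $\mathbb Q$ with the flow $m$ held fixed.

**Theorem 2.6.** *Assume Hypothesis 2.1 and that a Lipschitz solution exists on $[0,T]$. Then there is exactly one Nash equilibrium. It is given by $\alpha_t=-U(t,X_t,q,m_t)$ and the Gibbs measure of $\mathcal C_0$.*

*Proof.* The cost $J$ is convex in the control, since $F,G$ are convex in $x$. Its gradient is $\alpha_t+\mathbb E^{\mathbb Q}[\Gamma_t[X]|\mathcal F_t]$, and $|\Gamma_t|\le R$. So $(\alpha,\mathbb Q)$ is an equilibrium if and only if $\mathbb Q$ is the Gibbs measure of $\mathcal C_0$ and
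$$\alpha_t=-\mathbb E^{\mathbb Q}[\Gamma_t[X]|\mathcal F_t].\tag{2.4}$$
Existence follows from (2.3).

Let $\alpha'$ be any equilibrium strategy, and define $U'_t,\varphi'_t$ from it by the right sides of (2.3). Suppose that
$$U'_r=U(r,X'_r,q,m'_r),\qquad\varphi'_r=\varphi(r,q,m'_r),\tag{2.5}$$
which is true for $r=T$. Take $r'\in[r-\tau,r]$ and let $X$ solve (2.1) with $V=U$ from $X'_{r'}$. Put $\Delta=\sup_{r'\le t\le r}\|U_t-U'_t\|_{L^\infty}\le2R$.

On $[r',r]$ we have $|X-X'|\le\tau\Delta$. Both solutions satisfy (2.3) with horizon $r$ and the same Lipschitz terminal functions. The corresponding $\mathcal C$ and $\Gamma$ therefore differ by at most $C\tau\Delta$, where $C$ does not depend on $r$. By (1.6), $\Delta\le C\tau\Delta$.

For $\tau<1/C$ we get $\Delta=0$, and (2.5) holds at $r'$. By induction it holds at all times. Thus $X'$ solves (2.1), whose solution is unique. ∎

## 3. Global wellposedness of the master system

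### 3.1. General study under Hilbertian monotonicity

**Hypothesis 3.1.** There are $\lambda>0$ and $\delta_x,\delta_\alpha,\delta_T,C\ge0$ such that, for all $(t,q)$ and all $X,\xi,\alpha,\beta\in L^2(\Omega^1)$ with $|\alpha|,|\alpha+\beta|\le R$,
$$\begin{aligned}
\big|\ell(t,q,\mathcal L(X+\xi,\alpha+\beta))-\ell(t,q,\mathcal L(X,\alpha))&+\lambda\langle f(t,X,q,\mathcal L(X)),\xi\rangle+\lambda\langle\alpha,\beta\rangle\big|\\
&\le\delta_x\|\xi\|+\delta_\alpha\|\beta\|+C(\|\xi\|^2+\|\beta\|^2),\\
\big|\psi(q,\mathcal L(X+\xi))-\psi(q,\mathcal L(X))&+\lambda\langle g(X,q,\mathcal L(X)),\xi\rangle\big|\le\delta_T\|\xi\|+C\|\xi\|^2 .
\end{aligned}$$

Under Hypothesis 2.1, this holds for every $\lambda$ with some finite constants. We set
$$\nu_*=\gamma+\frac1{4T},\qquad\delta^2=\max\Big\{\delta_\alpha^2+\frac{4\delta_x^2}{\nu_*^2},\ 2\delta_T^2\Big\}.$$

**Theorem 3.2.** *Assume Hypotheses 2.1 and 3.1, and $\delta^2<8\lambda\nu_*\sigma^0$. Then there is a unique Lipschitz solution on $[0,T]$, and each initial condition has a unique Nash equilibrium. Moreover, along every path of the major player, two equilibrium flows satisfy*
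$$\mathcal W_2(m_t,m'_t)\le2^{1/4}e^{-\gamma t/2}\,\mathcal W_2(m_0,m'_0).\tag{3.1}$$

*Proof.* Let $(U,\varphi)$ be a Lipschitz solution on $[t_1,T]$. We bound its Lipschitz constant at time $t_1$. Below, $c,C>0$ depend on the data, but not on $t_1$ or on the solution.

*Step 1: linearization.* Fix $X_*,\xi_*$ that are $\mathcal F^1_0$-measurable, with $X_*\in L^2$ and $\xi_*$ bounded. Fix also $x,e\in\mathbb R^d$ and two paths $\bar q,p$ stopped at $t_1$. For $s\in[0,1]$, start (2.1) at time $t_1$ from $X_*+s\xi_*$ and $x+se$, along the path $q+sp$. Here $q$ is the Brownian continuation of $\bar q$.

The states, the values of $U$ and $\varphi$, and the coefficients along these solutions are Lipschitz in $s$, with a deterministic constant. By Fubini's theorem, for almost every $s$ they are differentiable in $s$ almost everywhere in $(t,\omega)$, and almost surely at time $T$. Fix such an $s$. Denote derivatives in $s$ by dots, and set $\xi=\dot X$ and $\eta=\dot U$. All these derivatives are bounded.

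From now on, expectations are taken under the Gibbs measure of $\mathcal C_{t_1}$. Let $W^0$ be the Brownian motion given by Girsanov's theorem. By (2.3), (1.5) and martingale representation,
$$dU_t=(\gamma U_t-f_t)dt+\sqrt\theta\,\zeta_t\,dW^0_t+\zeta'_t\,dB_t,\qquad d\dot\varphi_t=-\dot\ell_t\,dt+\sqrt\theta\,z_t\cdot dW^0_t,$$
with $z$ depending on $q$ only. It follows that
$$\theta^{-1}\mathrm{Cov}(\Gamma_t,\dot{\mathcal C}_t|\mathcal F_t)=\mathbb E\Big[\int_t^Te^{-\gamma(r-t)}\zeta_rz_r\,dr\,\Big|\,\mathcal F_t\Big].$$
Hence (1.5) and (2.1) give
$$d\eta=(\gamma\eta-\dot f+\zeta z)\,dt+d(\text{martingale}),\qquad d\xi=-(\eta+\gamma\xi)\,dt .$$

Let $y_t=\mathbb E^{\mathbb P^1}[\zeta_t^\top\xi_t]\in\mathbb R^{d_0}$, and introduce
$$\Xi_t=\dot\varphi_t+\lambda\langle U_t,\xi_t\rangle .$$
We apply the product rule and integrate over $\Omega^1$, which removes the integrals against $B$:
$$\begin{aligned}
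d\langle\eta,\xi\rangle&=\big(-\|\eta\|^2-\langle\dot f,\xi\rangle+z\cdot y\big)dt+d(\text{martingale}),\\
d\Xi&=-w\,dt+\sqrt\theta\,(z+\lambda y)\cdot dW^0,\qquad w=\dot\ell+\lambda\langle f,\xi\rangle+\lambda\langle U,\eta\rangle .
\end{aligned}\tag{3.2}$$
Since $\alpha=-U$, we have $\langle U,\eta\rangle=\langle\alpha,\dot\alpha\rangle$. Passing to the limit of difference quotients in Hypotheses 2.1 and 3.1 gives
$$\begin{aligned}
\langle\dot f,\xi\rangle&\ge-C|p|\|\xi\|,&\qquad|w|&\le\delta_x\|\xi\|+\delta_\alpha\|\eta\|+C|p|,\\
\langle\eta_T,\xi_T\rangle&\ge-C|p|\|\xi_T\|,&|\Xi_T|&\le\delta_T\|\xi_T\|+C|p| .
\end{aligned}\tag{3.3}$$

*Step 2: propagation of monotonicity.* Put $k=1/(4\lambda\theta)$ and $\nu(t)=\gamma+\frac1{2(T+t)}$. Then $\nu\ge\nu_*$ and
$$\tfrac12\nu'-\gamma\nu+\tfrac12\nu^2=-\tfrac14\nu^2-\tfrac14\big(\gamma-\tfrac1{2(T+t)}\big)^2\le-\tfrac14\nu^2 .$$
Consider
$$\mathcal V_t=\langle\eta_t,\xi_t\rangle+\frac{\nu(t)}2\|\xi_t\|^2-k\,\Xi_t^2 .$$
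By (3.2), the drift of $\mathcal V$, plus $\nu\mathcal V$, equals
$$-\|\eta\|^2-\langle\dot f,\xi\rangle+\big(\tfrac12\nu'-\gamma\nu+\tfrac12\nu^2\big)\|\xi\|^2+k\big(2\Xi w-\nu\Xi^2\big)+z\cdot y-\frac1{4\lambda}|z+\lambda y|^2 .$$
The term $z\cdot y$ is the obstruction described in the introduction. It is absorbed exactly, whatever the value of $\sigma^0$:
$$z\cdot y-\frac1{4\lambda}|z+\lambda y|^2=-\frac1{4\lambda}|z-\lambda y|^2\le0 .$$
Moreover, $2\Xi w-\nu\Xi^2\le w^2/\nu$ and
$$(\delta_x\|\xi\|+\delta_\alpha\|\eta\|)^2\le\delta^2\big(\|\eta\|^2+\tfrac14\nu^2\|\xi\|^2\big).$$
Our assumption reads $k\delta^2<\nu_*$. By (3.3) and Young's inequality, the drift of $\mathcal V$ plus $\nu\mathcal V$ is therefore at most $-c(\|\eta\|^2+\|\xi\|^2)+C|p|^2$. Since $k\delta_T^2<\nu_*/2$, we also have $\mathcal V_T\ge c\|\xi_T\|^2-C|p|^2$.

Set
$$\mathcal D^2=|p|^2+\mathbb E\Big[\|\xi_T\|^2+\int_{t_1}^T(\|\xi_t\|^2+\|\eta_t\|^2)dt\Big].$$
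Taking the expectation of $\exp(\int_{t_1}^t\nu)\,\mathcal V_t$ at $t=T$ yields
$$c\,\mathcal D^2\le\mathcal V_{t_1}+C|p|^2\le\langle\eta_{t_1},\xi_*\rangle+\tfrac12\nu(t_1)\|\xi_*\|^2+C|p|^2 .\tag{3.4}$$

*Step 3: regularity from monotonicity.* The coefficients are Lipschitz, so $\mathbb E|\dot{\mathcal C}_t|^2+\mathbb E|\dot\Gamma_t[X]|^2\le C\mathcal D^2$ for every $t$. By (1.5), $|\dot\varphi_{t_1}|+\|\eta_{t_1}\|\le C\mathcal D$. Inserting this in (3.4) gives
$$|\dot\varphi_{t_1}|+\mathcal D\le C(\|\xi_*\|+|p|).\tag{3.5}$$

It remains to bound $U$ pointwise. Let $\xi^x$ and $\eta^x$ be the derivatives of the state and of $U$ along $X^x$. By (1.5), $\eta^x=\hat\eta-\pi$, where $\hat\eta_t=\mathbb E[\dot\Gamma_t[X^x]|\mathcal F_t]$ and $\pi$ is the covariance term. We have $\mathbb E|\pi_t|^2\le C\mathcal D^2$.

Set
$$\mathcal I^2=\mathbb E\int_{t_1}^T|\hat\eta_t|^2dt,\qquad\mathcal S=|e|+\mathcal D+\mathcal I .$$
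From $d\xi^x=-(\hat\eta-\pi+\gamma\xi^x)dt$ we get $\sup_t\mathbb E|\xi^x_t|^2\le C\mathcal S^2$, and then $|\hat\eta_{t_1}|\le C\mathcal S$. The product rule gives
$$\hat\eta_{t_1}\cdot e=\mathbb E\Big[\dot g^x\cdot\xi^x_T+\int_{t_1}^T\big(\dot f^x\cdot\xi^x+|\hat\eta|^2-\hat\eta\cdot\pi\big)dt\Big].$$
Monotonicity in $x$ implies $\dot f^x\cdot\xi^x\ge-C(|p|+\|\xi\|)|\xi^x|$, and the same bound holds for $g$. Thus $\mathcal I^2\le C(|e|+\mathcal D)\mathcal S$, which gives $\mathcal S\le C(|e|+\mathcal D)$. With (3.5),
$$|\eta^x_{t_1}|+|\dot\varphi_{t_1}|\le C(|e|+|p|+\|\xi_*\|).$$
We integrate in $s$ and remove the boundedness of $\xi_*$ by approximation. This shows that $(U,\varphi)(t_1,\cdot)$ is $C$-Lipschitz.

*Step 4: conclusion.* Lemma 2.4 can now be iterated with a fixed step, which produces the solution on $[0,T]$. Theorem 2.6 gives the statement on equilibria.

Taking $p=0$ in (3.4) and integrating in $s$, we see that $U(t,\cdot,q,\cdot)+\frac12\nu(t)x$ is $L^2$-monotone. Two solutions of (2.1) along the same path therefore satisfy
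$$\frac d{dt}\|X_t-X'_t\|^2\le(\nu(t)-2\gamma)\|X_t-X'_t\|^2 .$$
Since $\int_0^T(\nu-\gamma)\,dt=\frac12\log2$, this gives (3.1). ∎

### 3.2. Application to mean field games

**Corollary 3.3.** *Under Hypothesis 2.1, the conclusions of Theorem 3.2 hold in each of the following cases.*

1. *The game is antagonistic. Then $\sigma^0>0$, $T>0$ and $\gamma\ge0$ are arbitrary.*
2. *The costs $\ell,\psi$ are those of (1.3) plus terms that are $L_1$-Lipschitz in the measure, and*
$$\lambda\sigma^0>\frac{L_1^2}{8\nu_*}\max\{2,\,1+4\nu_*^{-2}\}.$$
3. *The game is arbitrary, and $\sigma^0$ exceeds a threshold that depends only on $\nu_*$, $R$, $\|f\|_\infty$ and the Lipschitz constants of $\ell,\psi$ in the measure.*

*If $\gamma>0$, the conditions in cases 2 and 3 can be made independent of $T$.*

*Proof.* Under (1.3), the lifts of $\mathcal F,\mathcal G$ have Lipschitz gradients $f,g$. Taylor's formula gives $\delta=0$ in case 1, and $\delta_x,\delta_\alpha,\delta_T\le L_1$ in case 2.

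In case 3, take $\lambda=1$ and let $L_1$ bound the Lipschitz constants of $\ell,\psi$. Then $\delta_x\le L_1+\|f\|_\infty$ and $\delta_\alpha,\delta_T\le L_1+R$.

Finally, if $\gamma>0$, then $\nu_*\ge\gamma$ and $R\le\|g\|_\infty+\|f\|_\infty/\gamma$. ∎

By case 2, for any potential crowd, any Lipschitz cost of the major player and any volatility, adding enough antagonism makes the game well posed.

**Example 3.4.** Take $d=d_0$. Let $h$ and $h_1$ be convex with bounded Lipschitz gradients, with $h_1$ even, and let $c_0$ be Lipschitz. Set $\mathcal G=0$ and
$$\mathcal F(t,q,m)=\int h(x-q_t)\,m(dx)+\frac12\iint h_1(x-y)\,m(dx)\,m(dy)+c_0(q_t).$$
With (1.3), this describes a crowd that stays together while chasing a major player, who tries to escape and to tire it. The problem of the major player is not convex in general, and the couplings may be arbitrarily large. The master system is globally well posed for every $\sigma^0>0$.

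### 3.3. Optimality of the condition

**Theorem 3.5.** *Let $\lambda,\sigma^0,T>0$, $\gamma\ge0$ and $b^2>32\lambda\nu_*\sigma^0$. There is a game satisfying Hypotheses 2.1 and 3.1 with $\delta_x=\delta_\alpha=0$ and $\delta_T=b$ that has at least three Nash equilibria.*

Here $\delta^2=2b^2$, so the constant $8$ in (1.4) cannot be replaced by a number larger than $64$.

*Proof.* Take $d=d_0=1$, $\sigma=0$ and $X_0=0$. For $\tau\in(0,T)$, let
$$S=\chi\big((q_T-q_{T-\tau})/\sqrt{\theta\tau}\big),$$
where $\chi$ is odd and Lipschitz with $|\chi|\le1$. The law of $S$ does not depend on $\tau$. Define
$$f=0,\qquad g=\frac b{2\lambda}S,\qquad\ell=-\frac\lambda2\int\alpha^2d\mu,\qquad\psi=\frac b2\,S\tanh\Big(\int x\,dm\Big).$$
Both hypotheses hold with the stated constants.

Put $\kappa_t=\int_0^te^{-2\gamma r}dr$. Since $1/\kappa_T\le2\gamma+1/T\le4\nu_*$, we have $b^2\kappa_T>8\lambda\sigma^0$. We can therefore choose $\chi$ so that
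$$b^2\kappa_T\,\mathbb E[S^2]>8\lambda\sigma^0 .\tag{3.6}$$

For small $\tau$, Theorem 3.2 applies to the game on $[T-\tau,T]$, for which $\nu_*\ge1/(4\tau)$. This game involves only the increments of $q$ after $T-\tau$. Hence $v_\tau(y)=U(T-\tau,y,q,\delta_y)$ is a bounded continuous function of $y$ alone.

For bounded $y$, we have $\mathcal C_{T-\tau}=\frac b2S\tanh y+O(\tau)$. By (1.6), $v_\tau$ converges pointwise, as $\tau\to0$, to
$$v(y)=\frac b{2\lambda}\,\frac{\mathbb E[S\,e^{-bS\tanh(y)/2\theta}]}{\mathbb E[e^{-bS\tanh(y)/2\theta}]},\qquad v(0)=0,\quad v'(0)=-\frac{b^2\,\mathbb E[S^2]}{8\lambda\sigma^0}.$$
By (3.6), there is $y_0>0$ such that, for small $\tau$, the function $y+\kappa_{T-\tau}v_\tau(y)$ is negative at $y_0$ and positive at $-y_0$. It tends to $\pm\infty$ at $\pm\infty$, so it has at least three zeros.

Given a zero $y$, let the crowd use $\alpha_t=-e^{-\gamma(T-\tau-t)}v_\tau(y)$ on $[0,T-\tau]$. This leads to $X_{T-\tau}=y$. Afterwards, let it follow the equilibrium on $[T-\tau,T]$. Then $\mathcal C_0$ and $S$ depend only on the increments of $q$ after $T-\tau$, so (2.4) holds on all of $[0,T]$. Distinct zeros give distinct equilibria. ∎

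## 4. Flat monotonicity and finite games

### 4.1. The game as a monotone variational inequality

In this section $\gamma=0$ and $\sigma>0$, and the controls $\alpha,a$ take values in compact convex sets $A,A^0$. We use the weak formulation for the minor players as well. Thus $\Omega^1=C([0,T];\mathbb R^d)$, with canonical process $x$, and $\mathbb P^1$ is the law of $X_0+\sqrt{2\sigma}B$.

Strategies are nonanticipative functions $a_t(q)$ and $\alpha_t(x,q)$. We identify them with their Girsanov densities $D(q)$ and $\rho(x,q)$, and denote the sets of these densities by $\mathcal Q$ and $\mathcal R$. For fixed $q$, the law of the crowd on path space is $\rho(\cdot,q)\mathbb P^1$.

Both sets are convex, closed and bounded in $L^2$ [2]. Indeed, $\rho\in\mathcal R$ if and only if $\rho=1+\frac1{2\sigma}\int v_t\cdot dx_t$ with $v_t\in\rho_tA$, where $\rho_t=\mathbb E[\rho|\mathcal F_t]$. This is a closed convex condition, and the same argument applies to $\mathcal Q$. All moments of $\rho$ and $1/\rho$ under $\mathbb P^1$ are bounded uniformly in $q$.

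To $\rho\in\mathcal R$ we associate its flow $(m_t,\mu_t)$, the cost $\mathcal C(\rho)=\mathcal C_0$ from (2.2), and
$$\mathbf F(\rho)=\int_0^TF(t,x_t,q,m_t)\,dt+G(x_T,q,m_T),\qquad\mathcal K(\rho)=\Big\langle\rho,\int_0^T\tfrac12|\alpha_t|^2dt\Big\rangle=2\sigma\langle\rho,\log\rho\rangle .$$
As in Definition 2.5, a pair $(D,\rho)$ is a Nash equilibrium if

- $D$ minimizes $D'\mapsto\mathbb E[D'(\theta\log D'+\mathcal C(\rho))]$ on $\mathcal Q$, and
- $\rho$ minimizes $\rho'\mapsto\mathbb E[D(\mathcal K(\rho')+\langle\mathbf F(\rho),\rho'\rangle)]$ on $\mathcal R$.

For $\rho,\rho'\in\mathcal R$, define two functions of $q$:
$$\mathsf h=\|\sqrt{\rho'}-\sqrt\rho\|,\qquad I=\mathcal K(\rho')-\mathcal K(\rho)+\int_0^1\big\langle\mathbf F(\rho+s(\rho'-\rho)),\rho'-\rho\big\rangle ds .$$

**Hypothesis 4.1.**

- The costs $F,G,\ell,\psi$ are bounded and Borel, and $F,G$ are continuous in $m$ for total variation.
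- For all $t,q,m,m'$, we have $\int(F(t,\cdot,q,m)-F(t,\cdot,q,m'))\,d(m-m')\ge0$, and likewise for $G$.
- There are $\lambda>0$ and $\delta\ge0$ such that $|\mathcal C(\rho')-\mathcal C(\rho)+\lambda I|\le\delta\,\mathsf h$ almost surely, for all $\rho,\rho'\in\mathcal R$.

In an antagonistic game, $I$ is the increment of the potential of the crowd, so $\delta=0$.

**Theorem 4.2.** *Under Hypothesis 4.1, if $\delta^2<32\lambda\sigma\sigma^0$, there is a unique Nash equilibrium.*

*Proof.* Let $\mathbf M(\rho)=2\sigma\log\rho+\mathbf F(\rho)$. Define an operator on $\mathcal Q\times\mathcal R\subset L^2(\Omega^0)\times L^2(\Omega^0\times\Omega^1)$ by
$$\mathcal A(D,\rho)=\big(\theta\log D+\mathcal C(\rho),\ \lambda D\,\mathbf M(\rho)\big).$$
Both minimization problems are convex. So $u=(D,\rho)$ is an equilibrium if and only if $(\mathcal Au,u'-u)_{L^2}\ge0$ for all $u'\in\mathcal Q\times\mathcal R$.

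Fix $u,u'$. By flat monotonicity, $s\mapsto\langle\mathbf F(\rho+s(\rho'-\rho)),\rho'-\rho\rangle$ is nondecreasing. Relative entropy dominates $\mathsf h^2$. Hence, for almost every $q$,
$$\begin{aligned}
I-\langle\mathbf M(\rho),\rho'-\rho\rangle&\ge2\sigma H(\rho'|\rho)\ge2\sigma\mathsf h^2,\\
\langle\mathbf M(\rho'),\rho'-\rho\rangle-I&\ge2\sigma H(\rho|\rho')\ge2\sigma\mathsf h^2 .
\end{aligned}$$
Multiply these inequalities by $\lambda D$ and $\lambda D'$ respectively. Since $(D'-D)\log(D'/D)\ge2(D'-D)^2/(D+D')$, we obtain
$$(\mathcal Au'-\mathcal Au,u'-u)_{L^2}\ge\mathbb E\Big[2\theta\frac{(D'-D)^2}{D+D'}+(D'-D)\big(\mathcal C(\rho')-\mathcal C(\rho)+\lambda I\big)+2\sigma\lambda(D+D')\mathsf h^2\Big].$$
Put $P=|D'-D|/\sqrt{D+D'}$ and $Q=\mathsf h\sqrt{D+D'}$. The integrand is at least $2\theta P^2-\delta PQ+2\sigma\lambda Q^2$. This form is positive definite because $\delta^2<16\theta\sigma\lambda$. So $\mathcal A$ is strictly monotone, which gives uniqueness.

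By dominated convergence, $\mathcal A$ is continuous on finite dimensional sections of $\mathcal Q\times\mathcal R$. For the term $\mathcal C$, this uses the last part of Hypothesis 4.1. The Hartman–Stampacchia theorem [12] states that a monotone operator with this continuity, on a nonempty closed bounded convex subset of a Hilbert space, has a solution to its variational inequality. This gives existence. ∎

**Remark 4.3.** The mean value theorem for $r\mapsto r^2\log r^2$ and the moment bounds give $|\mathcal K(\rho')-\mathcal K(\rho)|\le c_A\mathsf h$, where $c_A$ depends only on $A,T,\sigma$. Also $\|\rho'-\rho\|_{L^1(\Omega^1)}\le2\mathsf h$. This has two consequences for major players whose cost does not involve the controls of the crowd.

- If $\ell,\psi$ are Lipschitz in $m$ for total variation, then $\delta$ is finite, and Theorem 4.2 applies for large $\sigma^0$.
- If $\ell=-\lambda\mathcal F$ and $\psi=-\lambda\mathcal G$, then $\delta\le\lambda c_A$. The threshold $\lambda c_A^2/(32\sigma)$ is then independent of the size of $F$ and $G$.

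### 4.2. Convergence of closed-loop equilibria

Consider the game with $N$ minor players, whose initial states are independent with law $\mathcal L(X_0)$. The strategies $a,\alpha^1,\dots,\alpha^N$ are nonanticipative functions of all the paths $(q,x^1,\dots,x^N)$, and their law is given by Girsanov's theorem. The costs are those of Section 1.2, with $m_t,\mu_t$ replaced by the empirical measures $m^N_t,\mu^N_t$. A profile is an $\varepsilon$-Nash equilibrium if no player can gain more than $\varepsilon$ by changing strategy alone.

**Theorem 4.4.** *Assume Hypothesis 4.1 and (1.3). Suppose that $F,G$ are periodic in $x$ and bounded in $H^s(\mathbb T^d)$ for some $s>d/2$, uniformly in the other variables. Let $(a^*,\alpha^*)$ be the mean field equilibrium. For every $\sigma^0>0$ and $T>0$, there is $C$ such that every $\varepsilon$-Nash equilibrium, with law $\mathbb P^N$, satisfies*
$$\mathbb E^N\Big[\int_0^T|a_t-a^*_t(q)|^2dt+\frac1N\sum_{i=1}^N\int_0^T|\alpha^i_t-\alpha^*_t(x^i,q)|^2dt\Big]\le C\big(\varepsilon+N^{-1/2}\big).$$

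*Proof.* Denote the two terms inside the expectation by $\mathcal E^0$ and $\mathcal E$. Let $(D^*,\rho^*)$ be the equilibrium densities, with flow $m^*$, and write $\mathbf F^*=\mathbf F(\rho^*)$ and $\mathcal K^*=\mathcal K(\rho^*)$. Let $\mathbf F^N(\cdot)$ be the same function of a path as $\mathbf F^*$, built from $m^N$ instead of $m^*$. Set $k^i=\frac12\int_0^T|\alpha^i_t|^2dt$ and
$$\Pi^N=\frac1N\sum_ik^i+\int_0^T\mathcal F(t,q,m^N_t)\,dt+\mathcal G(q,m^N_T).$$
Let $\Pi^*(q)=-\mathcal C(\rho^*)/\lambda$ be its mean field counterpart. The equilibrium cost of the major player is
$$J^0_N=\mathbb E^N\Big[\tfrac12\int_0^T|a_t|^2dt-\lambda\Pi^N\Big],$$
and we call $J^0_*$ its mean field value. Monotonicity makes $\mathcal F,\mathcal G$ convex in $m$, so
$$\begin{aligned}
\Pi^N-\Pi^*&\ge\frac1N\sum_i\big(k^i+\mathbf F^*(x^i)\big)-\mathcal K^*-\langle\mathbf F^*,\rho^*\rangle,\\
\Pi^N-\Pi^*&\le\frac1N\sum_i\big(k^i+\mathbf F^N(x^i)\big)-\mathcal K^*-\langle\mathbf F^N,\rho^*\rangle .
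\end{aligned}\tag{4.1}$$

*Step 1: a deviation of the major player.* Let $\mathbb P'$ be the law obtained when the major player switches to $a^*$. Let $\hat\alpha^i_t$ be the conditional expectation of $\alpha^i_t$ under $\mathbb P'$, given the past of $(q,x^i)$. By the innovation theorem [19, Chapter 7], the law of $(q,x^i)$ has density $D^*\hat\rho$, where $\hat\rho\in\mathcal R$ corresponds to $\hat\alpha^i$.

The variational inequality shows that, against $(D^*,\rho^*)$, the cost of $\hat\rho$ exceeds that of $\rho^*$ by at least
$$2\sigma\,\mathbb E[D^*H(\hat\rho|\rho^*)]=\tfrac12\mathbb E'\int_0^T|\hat\alpha^i_t-\alpha^*_t|^2dt .$$
Adding $\frac12\mathbb E'\int_0^T|\alpha^i_t-\hat\alpha^i_t|^2dt$ to both sides and using orthogonality,
$$\mathbb E'\big[k^i+\mathbf F^*(x^i)-\mathcal K^*-\langle\mathbf F^*,\rho^*\rangle\big]\ge\tfrac12\mathbb E'\int_0^T|\alpha^i_t-\alpha^*_t(x^i,q)|^2dt .\tag{4.2}$$
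By the first line of (4.1) and the Nash property,
$$J^0_N\le J^0_*-\tfrac\lambda2\mathbb E'[\mathcal E]+\varepsilon .\tag{4.3}$$

*Step 2: deviations of the minor players.* Write $\sqrt{2\sigma}\,dB^i=dx^i-\alpha^i\,dt$. If player $i$ switches to $\alpha^*(x^i,q)$, the law $\mathbb P^N$ is multiplied by $\Lambda^i_T$, where $\Lambda^i$ is the stochastic exponential of $(2\sigma)^{-1/2}\int(\alpha^*-\alpha^i)\cdot dB^i$. With $k^*=\frac12\int_0^T|\alpha^*_t|^2dt$, the Nash property gives
$$\frac1N\sum_i\mathbb E^N\big[k^i+\mathbf F^N(x^i)\big]\le\frac1N\sum_i\mathbb E^N\big[\Lambda^i_T\big(k^*(x^i,q)+\mathbf F^N(x^i)\big)\big]+\varepsilon .\tag{4.4}$$

Let $\hat{\mathbb P}$ be the law when the minor players use $\alpha^1,\dots,\alpha^N$ and the major player has zero drift. Conditionally on the whole path $q$, the $B^i$ are independent Brownian motions under $\hat{\mathbb P}$.

Fix $q$ and a bounded Borel function $\phi(x,q)$. Let $\phi_t(x)$ be the martingale closed by $\phi$ under $\rho^*\mathbb P^1$. It has the form $d\phi_t=z_t\cdot(dx_t-\alpha^*_tdt)$. In the product $\Lambda^i_t\phi_t(x^i)$ the drift terms cancel, so this process is a square integrable martingale driven by $B^i$ alone.

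These $N$ martingales have orthogonal increments. Their initial values are independent, with mean $\langle\phi,\rho^*\rangle$. Hence
$$\hat{\mathbb E}\Big|\frac1N\sum_i\Lambda^i_T\,\phi(x^i,q)-\langle\phi,\rho^*\rangle\Big|^2\le\frac{C\|\phi\|_\infty^2}N .$$
We apply this to $k^*$ and to the Fourier modes of $x_t$. Since $s>d/2$, we get, uniformly in $t$,
$$\hat{\mathbb E}\Big\|\frac1N\sum_i\Lambda^i_T\delta_{x^i_t}-m^*_t\Big\|^2_{H^{-s}}\le\frac CN .$$
The density $d\mathbb P^N/d\hat{\mathbb P}$ is bounded in $L^2$ uniformly in $N$, because $A^0$ is bounded. By the Cauchy–Schwarz inequality, the right side of (4.4) is at most
$$\mathbb E^N\big[\mathcal K^*+\langle\mathbf F^N,\rho^*\rangle\big]+\varepsilon+CN^{-1/2}.$$
The second line of (4.1) then gives $\mathbb E^N[\Pi^N]\le\mathbb E^N[\Pi^*]+\varepsilon+CN^{-1/2}$.

*Step 3: conclusion.* We repeat the argument for (4.2) for the major player, projecting $a$ on the past of $q$. This gives
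$$\mathbb E^N\Big[\tfrac12\int_0^T|a_t|^2dt-\lambda\Pi^*\Big]\ge J^0_*+\tfrac12\mathbb E^N[\mathcal E^0].$$
By Step 2, $J^0_N\ge J^0_*+\frac12\mathbb E^N[\mathcal E^0]-\lambda(\varepsilon+CN^{-1/2})$. Comparing with (4.3),
$$\mathbb E^N[\mathcal E^0]+\lambda\,\mathbb E'[\mathcal E]\le C(\varepsilon+N^{-1/2}).$$
Finally, $H(\mathbb P^N|\mathbb P')=\mathbb E^N[\mathcal E^0]/(2\theta)$, and $\mathcal E$ is bounded by a constant $K>0$. The entropy inequality and the bound $e^r\le1+2r$ on $[0,1]$ give
$$\mathbb E^N[\mathcal E]\le K\,H(\mathbb P^N|\mathbb P')+2\,\mathbb E'[\mathcal E],$$
which ends the proof. ∎

## 5. Perspectives

The noise of the major player is needed only to the extent that the game fails to be antagonistic, and Theorem 3.5 shows that this much noise can be necessary. We leave several questions open.

- The cancellation in Theorem 3.2 expresses the strong convexity of the major player's cost. We expect it to persist, with other constants, for general uniformly convex Lagrangians.
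- Theorem 4.4 is proved only for zero defect. It is natural to seek it in the whole range of Theorem 4.2.
- The contraction (3.1) is uniform in the horizon, which suggests an ergodic limit when the major player is recurrent.
- Since antagonistic games are well posed for every $\sigma^0>0$, one can ask which behavior is selected as $\sigma^0\to0$.

## References

[1] D. Bauso, H. Tembine, T. Başar. Robust mean field games. *Dyn. Games Appl.* 6 (2016).

[2] V. E. Beneš. Existence of optimal stochastic control laws. *SIAM J. Control* 9 (1971).

[3] C. Bertucci, J.-M. Lasry, P.-L. Lions. On Lipschitz solutions of mean field games master equations. *J. Funct. Anal.* 287 (2024).

[4] P. Cardaliaguet, M. Cirant, A. Porretta. Remarks on Nash equilibria in mean field game models with a major player. *Proc. Amer. Math. Soc.* 148 (2020).

[5] P. Cardaliaguet, M. Cirant, A. Porretta. Splitting methods and short time existence for the master equations in mean field games. *J. Eur. Math. Soc.* 25 (2023).

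[6] P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions. *The Master Equation and the Convergence Problem in Mean Field Games.* Princeton University Press, 2019.

[7] F. Delarue, C. Mou. Major-minor mean field games: common noise helps. arXiv:2501.02627.

[8] R. Ferreira, D. Gomes. Existence of weak solutions to stationary mean-field games through variational inequalities. *SIAM J. Math. Anal.* 50 (2018).

[9] H. Föllmer. An entropy approach to the time reversal of diffusion processes. *Lecture Notes in Control and Inform. Sci.* 69, Springer, 1985.

[10] W. Gangbo, A. R. Mészáros, C. Mou, J. Zhang. Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity. *Ann. Probab.* 50 (2022).

[11] L. P. Hansen, T. J. Sargent. *Robustness.* Princeton University Press, 2008.

[12] P. Hartman, G. Stampacchia. On some non-linear elliptic differential-functional equations. *Acta Math.* 115 (1966).

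[13] M. Huang. Large-population LQG games involving a major player: the Nash certainty equivalence principle. *SIAM J. Control Optim.* 48 (2010).

[14] Z. Huang, S. Tang. Mean field games with major and minor agents: the limiting problem and Nash equilibrium. arXiv:2210.12660.

[15] D. H. Jacobson. Optimal stochastic linear systems with exponential performance criteria and their relation to deterministic differential games. *IEEE Trans. Automat. Control* 18 (1973).

[16] D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. arXiv:1808.02745. See also D. Lacker, L. Le Flem, Closed-loop convergence for mean field games with common noise, arXiv:2107.03273.

[17] J.-M. Lasry, P.-L. Lions. Mean field games. *Jpn. J. Math.* 2 (2007).

[18] J.-M. Lasry, P.-L. Lions. Mean-field games with a major player. *C. R. Math.* 356 (2018).

[19] R. S. Liptser, A. N. Shiryaev. *Statistics of Random Processes I.* Springer, 2001.

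[20] C. Meynard. Lipschitz solutions to mean field games with a major player and applications. arXiv:2603.15204.

[21] C. Mou, J. Zhang, J. Zhou. Local well-posedness of general mean field game master equations. arXiv:2606.29132.

[22] J. B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. *Econometrica* 33 (1965).

[23] B. von Stengel. Efficient computation of behavior strategies. *Games Econom. Behav.* 14 (1996).
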